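\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\title{Eigenvalue perturbation bounds in spectral gaps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Veseli\'c's two-sided bounds for the eigenvalues
in a gap of the essential spectrum of a selfadjoint operator perturbed by a
relatively bounded form. A single test vector shows that the resolvent at a
point of the gap decreases when the form increases, and the bounds then
follow from the spectral theorem. Neither analytic perturbation theory nor
a minimax principle is used.
\end{abstract}

\section{Introduction}

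This note gives an elementary proof of the main eigenvalue estimate of
Veseli\'c \cite{ves}. For Hermitian matrices \(H\) and \(T=H+A\) the
estimate says that
\[
|(A\psi,\psi)|\leq a\|\psi\|^2+b(|H|\psi,\psi),\quad 0\leq b<1,
\]
implies
\begin{equation}\label{bound}
|\mu_k-\lambda_k|\leq a+b|\lambda_k|
\end{equation}
for the ordered eigenvalues \(\lambda_k\) of \(H\) and \(\mu_k\) of \(T\).
(Eigenvalues are always repeated according to multiplicity.) The case
\(a=0\) is due to Veseli\'c and Slapni\v{c}ar \cite{vessla}. In
\cite[Th.~4.13]{ves} the bound is extended to eigenvalues in a gap of the
essential spectrum. There \(H\) may be unbounded in both directions and
\(A\) need only be a form. A refinement which takes account of the sign of
the perturbation is \cite[Th.~4.15]{ves}. We prove both theorems in full.

As in the earlier proofs, we write the hypothesis as
\begin{equation}\label{sandwich0}
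f_-(H)\leq T\leq f_+(H)
\end{equation}
with increasing functions \(f_\pm\); for (\ref{bound}) these are
\(\lambda\pm(a+b|\lambda|)\). The difficulty is to show that eigenvalues
in a gap respect this order. In \cite{ves} the operators are joined by
holomorphic families, the eigenvalues are differentiated and continued
along them, and the essential spectrum is controlled on the whole path.
The simplest later proof we know is Seelmann's \cite[Prop.~2.1]{seel}. It
treats operator perturbations with
\(\|A\psi\|\leq\|(a+b|H|)\psi\|\) and leaves the difficulty to the minimax
principle of Dolbeault, Esteban and S\'er\'e \cite{des}. Variational
principles in gaps exist for forms as well \cite{gls,ls,mm}; their
hypotheses and proofs are compared in \cite{seel2}.

We shall instead invert (\ref{sandwich0}). For a real point \(d\) in the
gap below the eigenvalues in question we prove
\begin{equation}\label{inverted}
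(f_+(H)-d)^{-1}\leq (T-d)^{-1}\leq (f_-(H)-d)^{-1}.
\end{equation}
This takes one identity, obtained by expanding two squares, and one choice
of a vector in it. The inversion carries our eigenvalues to the top of the
spectra of bounded operators, where comparing them is a dimension count.

The question when inversion reverses an inequality between indefinite
operators has been studied by Shmul'yan, by Hassi and Nordstr\"om, and by
Behrndt, Hassi, de Snoo and Wietsma; see \cite{bhsw} and its references.
The criteria in \cite{bhsw} compare finite inertia indices, whereas here
both the positive and the negative index may be infinite. Our choice of
the vector is modelled on the familiar argument that the value of a saddle
point problem is monotone in the payoff function. What we contribute is
the use of this argument to obtain (\ref{inverted}), and through it the
theorems of \cite{ves}.

In Sect.~2 we construct \(T\), so that no result has to be borrowed from
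\cite{ves}. Sect.~3 contains the resolvent inequality and Sect.~4 the
eigenvalue bounds. Beyond basic Hilbert space theory, including the
spectral theorem, we use only Weyl's theorem \cite[Th.~XIII.14]{rs}: two
selfadjoint operators whose resolvents at \(i\) differ by a compact
operator have the same essential spectrum. It is needed only for case (ii)
of Theorem \ref{main}.

\section{Construction of the operator}

Let \(H\) be selfadjoint in a complex Hilbert space \({\cal H}\). We write
\(E_S\) for the spectral measure of a selfadjoint operator \(S\) and
\(t[\psi]=t(\psi,\psi)\) for a form \(t\). The space
\({\cal Q}={\cal D}(|H|^{1/2})\) is a Hilbert space with the norm
\(\|\psi\|_{\cal Q}=\|(1+|H|)^{1/2}\psi\|\), and the form of \(H\) on
\({\cal Q}\) is \(h(\psi,\phi)=\int\lambda\,d(E_H(\lambda)\psi,\phi)\).
As in \cite{ves}, let
\[
H_1=a+b|H|,\quad a\in{\bf R},\quad 0\leq b<1,
\]
be positive definite, that is, bounded below by a positive constant. Let
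\(\alpha\) be a symmetric form on \({\cal Q}\) with
\begin{equation}\label{alpha}
c_-\|H_1^{1/2}\psi\|^2\leq\alpha[\psi]\leq c_+\|H_1^{1/2}\psi\|^2,
\qquad -1\leq c_-\leq c_+\leq 1.
\end{equation}
(A form given only on a core of \(|H|^{1/2}\) is first extended by
continuity.) Equivalently,
\[
\alpha(\psi,\phi)=(CH_1^{1/2}\psi,H_1^{1/2}\phi)
\]
with a bounded selfadjoint \(C\) such that \(c_-\leq C\leq c_+\). Set
\[
\tau=h+\alpha,\qquad f_\pm(\lambda)=\lambda+c_\pm(a+b|\lambda|).
\]
The functions \(f_\pm\) are piecewise linear with slopes at least
\(1-b>0\), so they extend to increasing homeomorphisms of
\([-\infty,\infty]\). On \(\sigma(H)\) we have \(f_-\leq f_+\). With
\(\tau_\pm(\psi,\phi)=\int f_\pm(\lambda)\,d(E_H(\lambda)\psi,\phi)\) the
condition (\ref{alpha}) reads
\begin{equation}\label{sandwich}
\tau_-\leq\tau\leq\tau_+\quad\mbox{on }{\cal Q}.
\end{equation}

\begin{definition}
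The form \(\tau\) {\em represents} a selfadjoint operator \(T\) if
\({\cal D}(T)\subseteq{\cal Q}\) and \((T\psi,\phi)=\tau(\psi,\phi)\) for
all \(\psi\in{\cal D}(T)\), \(\phi\in{\cal Q}\). A {\em spectral gap} of
\(H\) is a component of \({\bf R}\setminus\sigma(H)\), and an
{\em essential spectral gap} is a component of
\({\bf R}\setminus\sigma_{ess}(H)\).
\end{definition}

For instance, \(\tau_\pm\) represents \(f_\pm(H)\), whose domain is
\({\cal D}(H)\). From now on we suppose that \((\lambda_-,\lambda_+)\) is
a spectral gap of \(H\), possibly unbounded, with
\(f_+(\lambda_-)<f_-(\lambda_+)\), and we let \(d\) be any number with
\begin{equation}\label{gap}
f_+(\lambda_-)<d<f_-(\lambda_+).
\end{equation}
By \(P_+\) and \(P_-=1-P_+\) we denote the spectral projections of \(H\)
for the parts of its spectrum above and below this gap. They are
orthogonal projections in \({\cal Q}\) too.

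\begin{prop}\label{construction}
The form \(\tau\) represents exactly one selfadjoint operator \(T\), and
\((f_+(\lambda_-),f_-(\lambda_+))\subseteq\rho(T)\).
\end{prop}
{\bf Proof.} By (\ref{gap}) and the bound on the slopes there is
\(\delta>0\) such that
\[
f_-(\lambda)-d\geq\delta(1+|\lambda|)\ \ (\lambda\geq\lambda_+),\qquad
d-f_+(\lambda)\geq\delta(1+|\lambda|)\ \ (\lambda\leq\lambda_-).
\]
By (\ref{sandwich}) the form \(t=\tau-d\) is bounded on \({\cal Q}\) and
satisfies
\begin{equation}\label{signs}
\pm t[P_\pm\psi]\geq\delta\|P_\pm\psi\|_{\cal Q}^2,\quad\psi\in{\cal Q}.
\end{equation}
Since \(t\) is symmetric,
\[
\Re\, t(\psi,P_+\psi-P_-\psi)=t[P_+\psi]-t[P_-\psi]
\geq\delta\|\psi\|_{\cal Q}^2.
\]
So the bounded selfadjoint operator \(G\) of \(t\) in the Hilbert space
\({\cal Q}\) satisfies \(\|G\psi\|_{\cal Q}\geq\delta\|\psi\|_{\cal Q}\)
and is therefore bijective. Thus for every \(g\in{\cal H}\) there is a
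unique \(Rg\in{\cal Q}\) with
\[
t(Rg,\phi)=(g,\phi)\quad\mbox{for all }\phi\in{\cal Q},
\]
and \(\|Rg\|\leq\|Rg\|_{\cal Q}\leq\|g\|/\delta\). The operator \(R\) is
selfadjoint in \({\cal H}\) because \((g,Rg)=t[Rg]\) is real, and injective
because \({\cal Q}\) is dense. Hence \(T=d+R^{-1}\) is selfadjoint, it is
represented by \(\tau\), and \(d\in\rho(T)\).

If \(\tau\) also represents a selfadjoint \(T'\), then
\(R(T'-d)\psi=\psi\) on \({\cal D}(T')\). This gives \(T'\subseteq T\) and
so \(T'=T\). In particular \(T\) is the same for all \(d\) in (\ref{gap}).
Q.E.D.\\

By the uniqueness, \(T\) is the form sum \(H+\alpha\) of \cite{ves}, which
generalises the pseudo-Friedrichs extension
\cite[Ch.~VI, Th.~3.11]{kato}.

\begin{prop}\label{compact}
If \(H_1^{-1}C\) is compact, then \(\sigma_{ess}(T)=\sigma_{ess}(H)\).
\end{prop}
{\bf Proof.} The operator \(K=H_1^{-1/2}C\) is compact, since
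\(K^*K=CH_1^{-1}C\) is. For \(\psi=(T-i)^{-1}g\) and \(\phi=(H+i)^{-1}g'\)
we have
\[
(g,\phi)-(\psi,g')=(T\psi,\phi)-(\psi,H\phi)=\alpha(\psi,\phi),
\]
that is,
\[
(H-i)^{-1}-(T-i)^{-1}=
\left[H_1(H-i)^{-1}\right]K\left[H_1^{1/2}(T-i)^{-1}\right].
\]
Both brackets are closed and everywhere defined, hence bounded. Now use
Weyl's theorem. Q.E.D.

\begin{remark}
The two propositions are known \cite[Sects.~2, 3]{ves} and are proved here
for completeness. Gaining coercivity by means of the reflection
\(P_+-P_-\) is also a known device; see \cite[Sect.~2]{ves} and
\cite{gkmv}.
\end{remark}

\section{A resolvent inequality}

Proposition \ref{construction} and the inequalities (\ref{signs}) hold for
every symmetric form between \(\tau_-\) and \(\tau_+\), with the same
\(d\) and \(P_\pm\). We compare two such forms.

\begin{theorem}\label{resolvent}
Let \(\tau_1,\tau_2\) be symmetric forms on \({\cal Q}\) with
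\(\tau_-\leq\tau_1\leq\tau_2\leq\tau_+\), and let \(T_1,T_2\) be the
operators they represent. Then
\[
(T_2-d)^{-1}\leq(T_1-d)^{-1}.
\]
\end{theorem}
{\bf Proof.} Take \(g\in{\cal H}\) and put \(t_j=\tau_j-d\),
\(u_j=(T_j-d)^{-1}g\). Since \(t_j(u_j,\cdot)=(g,\cdot)\) on
\({\cal Q}\), every \(w\in{\cal Q}\) satisfies
\[
t_j[w-u_j]=t_j[w]-2\Re(g,w)+(g,u_j),\quad j=1,2.
\]
Subtraction gives
\begin{equation}\label{identity}
(g,u_1)-(g,u_2)=t_1[w-u_1]-t_2[w-u_2]+(t_2-t_1)[w].
\end{equation}
Choose
\[
w=P_-u_1+P_+u_2.
\]
Then \(w-u_1\in P_+{\cal Q}\) and \(w-u_2\in P_-{\cal Q}\), so
\(t_1[w-u_1]\geq0\geq t_2[w-u_2]\) by (\ref{signs}). As \(t_2\geq t_1\),
the right hand side of (\ref{identity}) is non-negative. Q.E.D.

\begin{cor}\label{count}
For every \(s>d\),
\[
\dim E_{T_2}((d,s)){\cal H}\leq\dim E_{T_1}((d,s)){\cal H}.
\]
\end{cor}
{\bf Proof.} The inequality \(1/(\lambda-d)>1/(s-d)\) holds exactly for
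\(\lambda\in(d,s)\). So a non-zero \(g\in E_{T_2}((d,s)){\cal H}\)
satisfies
\[
((T_1-d)^{-1}g,g)\geq((T_2-d)^{-1}g,g)>\frac{\|g\|^2}{s-d},
\]
and this forces \(E_{T_1}((d,s))g\neq0\). Thus \(E_{T_1}((d,s))\) is
injective on \(E_{T_2}((d,s)){\cal H}\). Q.E.D.

\section{Finite eigenvalues}

It remains to restate Corollary \ref{count} in terms of eigenvalues. For a
selfadjoint \(S\) and a real \(x\in\rho(S)\) put
\[
\nu_k(S,x)=\inf\{s>x:\ \dim E_S((x,s)){\cal H}\geq k\},
\quad k=1,2,\ldots,\infty,
\]
with \(\inf\emptyset=\infty\). By the spectral theorem \(\nu_\infty\) is
the lowest point of \(\sigma_{ess}(S)\) above \(x\), or \(\infty\) if there
is none. The \(\nu_k\) which are smaller than \(\nu_\infty\) are the
increasingly ordered eigenvalues which make up the spectrum of \(S\) in
\((x,\nu_\infty)\). The remaining \(\nu_k\) equal \(\nu_\infty\). None of
these numbers changes when \(x\) moves within a spectral gap. Set
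\[
\lambda_k=\nu_k(H,x),\quad x\in(\lambda_-,\lambda_+),
\qquad\mu_k=\nu_k(T,d).
\]

\begin{theorem}\label{general}
Under the conditions (\ref{alpha}) and (\ref{gap}),
\begin{equation}\label{fbound}
f_-(\lambda_k)\leq\mu_k\leq f_+(\lambda_k),\quad k=1,2,\ldots,\infty.
\end{equation}
\end{theorem}
{\bf Proof.} Corollary \ref{count}, applied to the pairs
\(\tau_-\leq\tau\) and \(\tau\leq\tau_+\), gives
\[
\nu_k(f_-(H),d)\leq\mu_k\leq\nu_k(f_+(H),d).
\]
Let \(f\) be either of \(f_\pm\). Then
\(f(\lambda_-)\leq f_+(\lambda_-)<d<f_-(\lambda_+)\leq f(\lambda_+)\), so
\(x=f^{-1}(d)\) lies in \((\lambda_-,\lambda_+)\). From
\(E_{f(H)}((d,f(s)))=E_H((x,s))\) we get \(\nu_k(f(H),d)=f(\lambda_k)\).
Q.E.D.\\

We can now read off the theorems of \cite{ves}.

\begin{theorem}[Veseli\'c]\label{main}
Let \(\alpha\) satisfy (\ref{alpha}). Let \((\lambda_{--},\lambda_{++})\)
be an essential spectral gap in which \(H\) has a lowest eigenvalue, and
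let \(\lambda_1\leq\lambda_2\leq\cdots\) be all eigenvalues of \(H\) in
it. Suppose that \(f_+(\lambda_{--})<f_-(\lambda_1)\), and let
\(T=H+\alpha\).
\begin{itemize}
\item[(i)] If the sequence ends with \(\lambda_n\) and
\(f_+(\lambda_n)<f_-(\lambda_{++})\), then the spectrum of \(T\) in
\((f_+(\lambda_{--}),f_-(\lambda_{++}))\) consists of exactly \(n\)
eigenvalues \(\mu_1\leq\cdots\leq\mu_n\), and all of them satisfy
\begin{equation}\label{final}
\lambda_k+c_-(a+b|\lambda_k|)\leq\mu_k\leq\lambda_k+c_+(a+b|\lambda_k|).
\end{equation}
\item[(ii)] If \(C\), or merely \(H_1^{-1}C\), is compact, then the
spectrum of \(T\) in \((f_+(\lambda_{--}),\lambda_{++})\) consists of
isolated eigenvalues \(\mu_1\leq\mu_2\leq\cdots\) of finite multiplicity.
Whenever \(f_+(\lambda_k)<\lambda_{++}\), the eigenvalue \(\mu_k\) exists
and satisfies (\ref{final}).
\end{itemize}
\end{theorem}
{\bf Proof.} Apply Theorem \ref{general} to the spectral gap
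\((\lambda_-,\lambda_+)=(\lambda_{--},\lambda_1)\), for which
\(\lambda_\infty=\lambda_{++}\). By Proposition \ref{construction}, \(T\)
has no spectrum in \((f_+(\lambda_{--}),d]\). Since (\ref{final}) is
(\ref{fbound}), we only have to see which of the numbers
\(\mu_k=\nu_k(T,d)\) are eigenvalues in the stated intervals.

(i) Here \(\lambda_{n+1}=\lambda_{++}\), and the assertion follows from
\[
\mu_n\leq f_+(\lambda_n)<f_-(\lambda_{++})\leq\mu_{n+1}\leq\mu_\infty.
\]

(ii) It suffices to show \(\mu_\infty=\lambda_{++}\), for then
\(f_+(\lambda_k)<\lambda_{++}\) gives \(\mu_k<\mu_\infty\). By Proposition
\ref{compact}, \(\sigma_{ess}(T)=\sigma_{ess}(H)\). If
\(c_-\leq0\leq c_+\), then (\ref{gap}) gives
\(\lambda_{--}<d<\lambda_1\), whence \(\mu_\infty=\lambda_{++}\).
Otherwise \(C\) is boundedly invertible, so \(H_1^{-1}\) is compact, both
essential spectra are empty, and \(\mu_\infty=\infty=\lambda_{++}\).
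Q.E.D.

\begin{remark}
The choice \(c_\pm=\pm1\) gives (\ref{bound}) and is \cite[Th.~4.13]{ves}.
The choice \(c_-=\min\sigma(C)\), \(c_+=\max\sigma(C)\) is
\cite[Th.~4.15]{ves}; the normalisation imposed there on semidefinite
\(\alpha\) is not needed. The ends of the interval
\(\widetilde{\cal I}\) in those two statements contain misprints. We have
read its left end as \(f_+(\lambda_{--})\) and, in case (i), its right end
as \(f_-(\lambda_{++})\), in agreement with the intervals
\({\cal I}_\pm\) in their hypotheses.
\end{remark}

\begin{remark}
Theorem \ref{general} needs neither of the conditions (i), (ii), and
\(\lambda_-\) need not belong to the essential spectrum. For \(k=\infty\)
it bounds the movement of the edge of the essential spectrum. For operator
perturbations and \(c_\pm=\pm1\) this formulation is due to Seelmann
\cite[Prop.~2.1]{seel}. Eigenvalues counted downwards from a gap are
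covered by passing to \(-H\), \(-\alpha\).
\end{remark}

\end{document}
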